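\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\1{{\mathbf 1}}
\def\B{{\mathbb B}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\X{{\mathbb X}}
\def\Jc{{\mathcal J}}
\def\xb{{\mathbf x}}
\def\dH{{\rm d}_{\mathbb H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Spiking and collapsing by optional stopping]{Spiking and collapsing in large noise limits:\\ a short proof by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit diffusions on $[0,1]$ driven by a strong noise that vanishes at the two endpoints. Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini proved that they converge, after smoothing, to a two-state Markov chain, and that their graphs converge to this chain together with a Poisson family of spikes.

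We give a short proof of their theorem. It rests on It\^o's formula for polynomials of degree at most two and on the Markov property at fixed times. It uses no scale function, time change, local time or excursion theory.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction and motivations}

This note is about the limit $\gamma\to\infty$ in the It\^o equation
\begin{equation}
\label{eq:sde}
 dX_t^\gamma=b(X_t^\gamma)\,dt+\sqrt\gamma\,\sigma(X_t^\gamma)\,dW_t\ ,
 \qquad X_0^\gamma=x_0\in(0,1)\ ,
\end{equation}
where $W$ is a Brownian motion and $\sigma$ vanishes at $0$ and $1$.

\medskip

{\bf Guiding example:} The choice $b(x)=\lambda(p-x)$, $\sigma(x)=x(1-x)$ models a qubit in contact with a heat bath, whose energy is monitored at rate $\gamma$. For large $\gamma$, the solution is almost always close to $0$ or $1$, and it switches between them at a finite rate. This is the \emph{collapse}. Tilloy, Bauer and Bernard \cite{TBB15} observed that the solution also makes brief excursions of macroscopic height, which survive in the limit. These are the \emph{spikes}.

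\medskip

{\bf The problem:} Spikes were related to reflected Brownian motion in \cite{BBT16}, and studied rigorously for equations on a half-line in \cite{BB18,KL19}. The limit theorem for Eq.~\eqref{eq:sde}, with two boundaries and general coefficients, is due to Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite[Theorem 2.1]{BCCNP}. They turn $X^\gamma$ into a Brownian motion by a scale function and the Dambis--Dubins--Schwarz Theorem. They then compute the limit of the speed measure, and deduce that the clock converges to a combination of local times. Finally, they identify the jumps by a Ray--Knight Theorem and the spikes by It\^o's excursion theory.

The collapse has since been obtained by semigroup and martingale methods, in any dimension \cite{BBCCNP,F21,FR23}. Those convergence results do not see the spikes. For the convergence of graphs, we know of no proof other than that of \cite{BCCNP}, which is also the one invoked in the later work \cite{BCNP}.

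\begin{question}
Can the spikes be obtained by an argument as elementary as the one that gives the jump rates?
\end{question}

{\bf The results:} They can, provided that the process is killed when it reaches a level $m\in(0,1)$. The reason is that the drift of
\begin{equation}
\label{eq:idea}
 e^{b(0)t/m}\,(m-X_t^\gamma)
\end{equation}
is zero when $X_t^\gamma=0$, and that a path which stays below $m$ spends nearly all its time close to $0$. So \eqref{eq:idea} is nearly a martingale until it vanishes. Optional stopping then shows that the probability of staying below $m$ up to time $t>0$ tends to
\[
 (1-x_0/m)_+\ e^{-b(0)t/m}\ .
\]
The first factor encodes the initial spike. The second is a void probability for a Poisson process of intensity $b(0)\,dt\otimes m^{-2}dm$. We show that this computation, its mirror image and its version without killing imply the whole theorem. We work under the following hypotheses.

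\begin{assumption}
\label{assumption}
The functions $b,\sigma:\R\to\R$ are Lipschitz, and
\[
 \sigma>0\ \text{ on }(0,1)\ ,\qquad \sigma(0)=\sigma(1)=0\ ,\qquad b(0)\ge0\ge b(1)\ .
\]
\end{assumption}

These are the hypotheses of \cite{BCCNP}, except that the inequalities on $b$ are strict there.

\section{Main setup and associated statements}

\subsection{The limiting processes}
\label{subsection:limits}

We define a $\{0,1\}$-valued process $\xb$ and an interval-valued process $\X$ for every starting point $x\in[0,1]$. The theorem concerns $x=x_0$.

\begin{itemize}
\item {\bf Initial data.} If $x\in\{0,1\}$, then $\xb_0=x$ and $\X_0=\{x\}$. Otherwise $\X_0$ is the closed segment joining $\xb_0$ to a random point $Y$, where
\begin{align*}
 \P(\xb_0=0,\ Y\in dy)&=x\,y^{-2}\,\1_{\{x<y<1\}}\,dy\ ,\\
 \P(\xb_0=1,\ Y\in dy)&=(1-x)(1-y)^{-2}\,\1_{\{0<y<x\}}\,dy\ .
\end{align*}
In all cases $x\in\X_0$ and $\P(\xb_0=1)=x$.

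\item {\bf Jumps.} Let $\Pi^0,\Pi^1$ be Poisson point processes on $(0,\infty)^2$, independent of each other and of the initial data, where $\Pi^i$ has intensity $|b(i)|\,dt\otimes m^{-2}dm$. When the c\`adl\`ag process $\xb$ is in state $i$, it switches at the time $t$ of the next point $(t,m)\in\Pi^i$ with $m\ge1$.

\item {\bf Spikes.} If $\xb_{t^-}=i$ and $(t,m)\in\Pi^i$, then $\X_t=\{y\in[0,1]:|y-i|\le m\}$. At all other times $t>0$, we set $\X_t=\{\xb_t\}$.
\end{itemize}

The points of $\Pi^i$ with $m\ge1$ arrive at rate $|b(i)|$ and are independent of those with $m<1$. Hence $\xb$ is the Markov chain which leaves $i$ at rate $|b(i)|$, and $\X_t=[0,1]$ at its jumps. Given $\xb$, the other spikes at positive times are Poisson, with intensity $|b(\xb_t)|\,dt\otimes m^{-2}\1_{\{m<1\}}dm$. Thus $(\xb,\X)$ is the pair defined in \cite[Section 2.1]{BCCNP}.

For $H>0$ and a compact interval $I\subset\R_+$, we denote graphs and ranges by
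\begin{align*}
 G^\gamma_H&=\{(t,X^\gamma_t):0\le t\le H\}\ , & X^\gamma(I)&=\{X^\gamma_t:t\in I\}\ ,\\
 G_H&=\{(t,y):0\le t\le H,\ y\in\X_t\}\ , & \X(I)&=\textstyle\bigcup_{t\in I}\X_t\ .
\end{align*}
Almost surely, every $G_H$ is compact. Indeed, for each $\varepsilon>0$, only finitely many of the $\X_t$ with $t\le H$ are longer than $\varepsilon$, and $\X_t$ contains both $\xb_t$ and $\xb_{t^-}$. It follows that $\X(I)$ is compact. It is also an interval: either $\xb$ jumps during $I$ and $\X(I)=[0,1]$, or the intervals $\X_t$, $t\in I$, have a common point.

\subsection{Main result}

With $\B$ the closed unit disc, the Hausdorff distance $\dH(A,A')$ between non-empty compact subsets of the plane is the least $\varepsilon$ such that $A\subset A'+\varepsilon\B$ and $A'\subset A+\varepsilon\B$.

\begin{thm}[Main Theorem]
\label{thm:main}
Under Assumption \ref{assumption}, there is a coupling of $(\xb,\X)$ with all the processes $X^\gamma$, $\gamma>0$, such that the following holds on one event of probability $1$.
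\begin{itemize}
\item For every continuous, compactly supported $f:\R_+\times\R\to\R$,
\begin{equation}
\label{eq:collapse}
 \lim_{\gamma\to\infty}\int_0^\infty f(t,X_t^\gamma)\,dt=\int_0^\infty f(t,\xb_t)\,dt\ .
\end{equation}
\item For every $H>0$,
\begin{equation}
\label{eq:spikes}
 \lim_{\gamma\to\infty}\dH(G_H^\gamma,G_H)=0\ .
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}[Scope]
This contains \cite[Theorem 2.1]{BCCNP}. As in that paper, $\gamma$ ranges over all positive reals, and a coupling is only required to give each $X^\gamma$ the law of the solution of Eq.~\eqref{eq:sde}. Our null set does not depend on $H$, so Eq.~\eqref{eq:spikes} holds even when $H$ is the time of a spike.
\end{rmk}

\subsection{Further remarks}

Several ingredients have precedents. Optional stopping is used in \cite[Appendix B]{TBB15} to explain the density $m^{-2}$ heuristically. On a half-line, the limiting law of the hitting time of a level was obtained in \cite{BB18} by Laplace transforms and in \cite{KL19} by renewal theory. Recovering the jump process from the collapse, the evolution of affine functions and the Markov property is the strategy of \cite{BBCCNP}; see also \cite{F21,FR23}. Our contribution is to run that strategy for the killed process, where it determines the entire graph.

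Describing the convergence of graphs by maxima and minima over time intervals goes back to Skorohod's $M_2$ topology; see \cite{W02} and \cite{V88}. Our coupling is the device of Dudley \cite{D68} and Wichura \cite{Wi70} for almost sure representations, applied to finite sets.

None of these results is assumed below. Besides It\^o's formula, we only use that an SDE with Lipschitz coefficients has a unique solution, which is Markov and has finite moments. The longer proof of \cite{BCCNP} does give something that ours does not, namely the Brownian path hidden inside each spike. That paper also treats a separate model of Rabi oscillations, which we do not consider.

\section{Proof of the Main Theorem \ref{thm:main}}

The proof has two parts.
\begin{itemize}
\item The semigroup of $X^\gamma$, killed outside an interval, converges to its analogue for $(\xb,\X)$. This is done in Subsection \ref{subsection:killed}.
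\item These semigroups determine the law of the graph at any finite resolution. In Subsection \ref{subsection:coupling} we make the graphs agree at finer and finer resolutions, and in Subsection \ref{subsection:conclusion} we pass to the limit.
\end{itemize}

\subsection{Additional notation}

The subscript in $\P_x$ and $\E_x$ is the starting point $x\in[0,1]$, and $\|\cdot\|$ is the supremum norm on $[0,1]$. The diffusion never leaves $[0,1]$, for the usual reason. If $L$ is a Lipschitz constant for $b$ and $\sigma$, the $C^2$ function $\psi={\rm dist}(\cdot,[0,1])^3$ satisfies $b\psi'+\frac\gamma2\sigma^2\psi''\le3(L+\gamma L^2)\psi$, so that $\E_x\psi(X^\gamma_t)=0$ by Gronwall's Lemma.

Let $\Jc$ consist of the intervals $[0,1]$, $[0,m)$ and $(m,1]$, for $0<m<1$, and of their finite intersections. For $J\in\Jc$, $t>0$ and a bounded Borel function $f$, set
\begin{align*}
 Q^\gamma_{t,J}f(x)&=\E_x\big[f(X^\gamma_t)\,;\ X^\gamma([0,t])\subset J\big]\ ,\\
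 Q_{t,J}f(x)&=\E_x\big[f(\xb_t)\,;\ \X([0,t])\subset J\big]\ .
\end{align*}
These operators are contractions for $\|\cdot\|$.

\subsection{Asymptotics for the killed semigroups}
\label{subsection:killed}

The largeness of the noise enters only through the following lemma.

\begin{lemma}
\label{lemma:collapse}
Let $J\in\Jc$, and let $g\in C([0,1])$ vanish on $J\cap\{0,1\}$. Then for every $\delta>0$,
\[
 \lim_{\gamma\to\infty}\ \sup_{t\ge\delta}\|Q^\gamma_{t,J}\,g\|=0\ .
\]
\end{lemma}

\begin{proof}
Let $v(x)=x(1-x)$ and $u(t)=\E_x v(X_t^\gamma)$. Given $\varepsilon>0$, compactness provides $C>0$ such that $v\le\varepsilon+C\sigma^2$ on $[0,1]$. By It\^o's formula,
\[
 u'(t)=\E_x\big[(bv'-\gamma\sigma^2)(X_t^\gamma)\big]\le\|b\|-\frac\gamma C\,\big(u(t)-\varepsilon\big)\ ,
\]
whence $u(t)\le e^{-\gamma t/C}+\varepsilon+C\|b\|/\gamma$. As $\varepsilon$ is arbitrary, $u(t)\to0$ uniformly in $x$ and $t\ge\delta$.

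Since $\overline J\cap\{0,1\}=J\cap\{0,1\}$, compactness also provides $C'$ such that $|g|\le\varepsilon+C'v$ on $\overline J$. Therefore $|Q^\gamma_{t,J}\,g(x)|\le\varepsilon+C'u(t)$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{proposition:killed}
Let $J\in\Jc$, $t>0$ and $f\in C([0,1])$. Then $Q_{t,J}f$ is continuous, and $\|Q^\gamma_{t,J}f-Q_{t,J}f\|\to0$ as $\gamma\to\infty$.
\end{proposition}

\begin{proof}
If $f$ vanishes on $J\cap\{0,1\}$, then $Q_{t,J}f=0$ and Lemma \ref{lemma:collapse} applies. This settles the case $J\cap\{0,1\}=\emptyset$. For the other $J$, any $f$ agrees on $J\cap\{0,1\}$ with a linear combination of the affine functions $\ell$ listed below, so it suffices to treat those.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 J & \ell(x) & \lambda\\ \hline
 {[0,m)} & m-x & b(0)/m\\
 {(m,1]} & x-m & |b(1)|/(1-m)\\
 {[0,1]} & 1 & 0\\
 {[0,1]} & x-p & b(0)+|b(1)|
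\end{array}
\]
In the last row, $p\in[0,1]$ is chosen so that $\lambda p=b(0)$. In every row, $\ell$ vanishes on the boundary of $J$ relative to $[0,1]$, and
\begin{equation}
\label{eq:eigen}
 g:=b\,\ell'+\lambda\ell\quad\text{vanishes on }J\cap\{0,1\}\ .
\end{equation}
In particular $\ell\1_J$ is continuous. We claim that, uniformly on $[0,1]$,
\[
 \lim_{\gamma\to\infty}Q^\gamma_{t,J}\,\ell=e^{-\lambda t}\,\ell\1_J=Q_{t,J}\,\ell\ .
\]
All these functions vanish outside $J$, so let $x\in J$.

\smallskip
{\bf The diffusion.} Let $\tau$ be the exit time of $X^\gamma$ from $J$. Apply It\^o's formula to $e^{\lambda s}\ell(X_s^\gamma)$ and stop at $t\wedge\tau$. Since $\ell''=0$, and $\ell(X^\gamma_\tau)=0$ when $\tau<\infty$, we get
\[
 e^{\lambda t}\,Q^\gamma_{t,J}\,\ell(x)-\ell(x)
 =\E_x\int_0^{t\wedge\tau}e^{\lambda s}g(X^\gamma_s)\,ds
 =\int_0^te^{\lambda s}\,Q^\gamma_{s,J}\,g(x)\,ds\ .
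\]
The last integrand is bounded by $e^{\lambda t}\|g\|$. By Eq.~\eqref{eq:eigen} and Lemma \ref{lemma:collapse}, the integral thus tends to $0$ uniformly in $x$.

\smallskip
{\bf The limit.} Let $J=[0,m)$. Then $\X([0,t])\subset J$ if and only if $\X_0\subset J$ and $\Pi^0$ has no point in $(0,t]\times[m,\infty)$. These independent events have probabilities $1-x/m$ and $e^{-b(0)t/m}$, and on their intersection $\ell(\xb_t)=m$. Hence $Q_{t,J}\,\ell(x)=e^{-\lambda t}(m-x)$. The case $J=(m,1]$ is symmetric.

Finally let $J=[0,1]$. The generator of $\xb$ maps the affine function $\ell$ to $b\,\ell'$, which equals $-\lambda\ell$ on $\{0,1\}$ by Eq.~\eqref{eq:eigen}. Hence $\E_x\ell(\xb_t)=e^{-\lambda t}\E_x\ell(\xb_0)=e^{-\lambda t}\ell(x)$.
\end{proof}

\subsection{Coupling}
\label{subsection:coupling}

Fix an integer $n\ge1$ and write $I_k=[\frac kn,\frac{k+1}n]$. Consider the finitely many pairs $(k,J)$ in which $0\le k<n^2$ and $J$ is $[0,\frac jn)$ or $(\frac jn,1]$, for an integer $0<j<n$. The \emph{picture} $\pi_n(Z)$ of a path $Z$, such as $X^\gamma$ or $\X$, is the set of those pairs for which $Z(I_k)\subset J$. It locates both endpoints of each interval $Z(I_k)$, $k<n^2$, to within $1/n$. Let $p_n^\gamma$ and $p_n$ be the laws of $\pi_n(X^\gamma)$ and $\pi_n(\X)$ for the starting point $x_0$.

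\begin{lemma}
\label{lemma:pictures}
For every $n$, we have $p_n^\gamma\to p_n$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
Given a set $S$ of pairs, let $J_k\in\Jc$ be the intersection of $[0,1]$ and of all $J$ with $(k,J)\in S$. By the Markov property at the times $k/n$,
\[
 \P\big(S\subset\pi_n(X^\gamma)\big)=Q^\gamma_{1/n,J_0}\,Q^\gamma_{1/n,J_1}\cdots Q^\gamma_{1/n,J_{n^2-1}}\1\,(x_0)\ .
\]
The same formula holds for $\X$, with $Q$ in place of $Q^\gamma$. Indeed, at a fixed time $t>0$ we have $\X_t=\{\xb_t\}$ almost surely, and the construction of Subsection \ref{subsection:limits} restarts from $\xb_t$ with fresh Poisson processes. As the operators are contractions, Proposition \ref{proposition:killed} applied to one factor after another gives
\[
 \P\big(S\subset\pi_n(X^\gamma)\big)\longrightarrow\P\big(S\subset\pi_n(\X)\big)\ .
\]
We conclude by inclusion--exclusion.
\end{proof}

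From now on, $n=n(\gamma)$ is the largest integer in $[1,\gamma+1]$ such that $p_n^\gamma\ge(1-\frac1n)p_n$ pointwise. This inequality is trivial for $n=1$. For any fixed $n$ it holds for large $\gamma$, by Lemma \ref{lemma:pictures}, because there are finitely many pictures. Thus $n(\gamma)\to\infty$, and
\begin{equation}
\label{eq:mixture}
 p_n^\gamma=\Big(1-\frac1n\Big)p_n+\frac1n\,r^\gamma
\end{equation}
for some probability vector $r^\gamma$. On a product space, take the following independent objects:
\begin{itemize}
\item the initial data and Poisson processes which define $(\xb,\X)$;
\item a uniform variable $U\in(0,1)$ and, for each $\gamma$, a picture $R^\gamma$ with law $r^\gamma$;
\item for each $\gamma$ and each picture $S$ with $p_n^\gamma(S)>0$, a continuous path $Z^{\gamma,S}$ distributed as the solution of Eq.~\eqref{eq:sde} conditioned on $\{\pi_n=S\}$.
\end{itemize}
We realize $R^\gamma$ on the support of $r^\gamma$, and $Z^{\gamma,S}$ on the set of continuous $[0,1]$-valued paths with picture $S$. In this way, no null set depending on $\gamma$ will appear.

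We shall make $X^\gamma$ run slightly ahead of $\X$, so that a spike at time $H$ is completed by time $H$. Let $\X^{(n)}$ be built from the same initial data as $\X$ and from the shifted points $(t-\frac1n,m)$, where $(t,m)\in\Pi^i$ and $t>\frac1n$. It has the same law as $\X$. Discard the null event on which $p_n(\pi_n(\X^{(n)}))=0$ for some integer $n$, and define
\[
 S^\gamma=\begin{cases}\pi_n(\X^{(n)})&\text{if }U>1/n\ ,\\ R^\gamma&\text{otherwise}\ ,\end{cases}
 \qquad\qquad X^\gamma=Z^{\gamma,S^\gamma}\ .
\]
By Eq.~\eqref{eq:mixture}, $S^\gamma$ has law $p_n^\gamma$ and always lies in its support. So $X^\gamma$ is well defined and has the law of the solution of Eq.~\eqref{eq:sde}. Since $U>0$ and $n(\gamma)\to\infty$,
\begin{equation}
\label{eq:match}
 \pi_n(X^\gamma)=\pi_n(\X^{(n)})\quad\text{for all large }\gamma\ .
\end{equation}

\subsection{Proof of Eqs.~\texorpdfstring{\eqref{eq:spikes} and \eqref{eq:collapse}}{(2.2) and (2.1)}}
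\label{subsection:conclusion}

The rest of the argument is deterministic. Fix an outcome for which the almost sure properties above hold. Since $x_0\in(0,1)$, the segment $\X_0$ has a length $a\in(0,1]$. For large $n$, the process $\Pi^{\xb_0}$ has no point in $(0,\frac2n]\times[a,\infty)$. Then $\xb$ does not jump during $[0,\frac2n]$, we have $\X([0,\frac2n])=\X_0$, and $\X^{(n)}_t=\X_{t+1/n}$ for all $t>0$. Consequently
\[
 \X^{(n)}(I_k)=\X(I_k')\ ,\qquad\text{where }I_0'=I_0\cup I_1\text{ and }I_k'=I_{k+1}\text{ for }k\ge1\ .
\]

Let $\gamma$ be large and $k<n^2$. By Eq.~\eqref{eq:match}, the corresponding endpoints of the intervals $X^\gamma(I_k)$ and $\X(I_k')$ differ by at most $1/n$. A time in $I_k$ and a time in $I_k'$ differ by at most $2/n$. So the graph of $X^\gamma$ over $I_k$ and the graph of $\X$ over $I_k'$ are at Hausdorff distance at most $3/n$.

Now let $H>0$, and take $\gamma$ so large that also $1/n<H<n$. If $I_k$ meets $[0,H]$, then $I_k'\subset[0,H+\frac2n]$. If $I_k'$ meets $[0,H]$, then $I_k\subset[0,H]$. In both cases $k<n^2$. Hence
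\[
 G_H^\gamma\subset G_{H+2/n}+\tfrac3n\,\B\qquad\text{and}\qquad G_H\subset G_H^\gamma+\tfrac3n\,\B\ .
\]
The compact sets $G_{H+2/n}$ decrease to $G_H$, so they converge to it for $\dH$. This proves Eq.~\eqref{eq:spikes}.

Finally, for all but countably many $t$ we have $\X_t=\{\xb_t\}$. Fix such a $t$, and $H>t$. If $y$ is a limit point of $X_t^\gamma$ as $\gamma\to\infty$, then $(t,y)\in G_H$ by Eq.~\eqref{eq:spikes}, which forces $y=\xb_t$. Thus $X_t^\gamma\to\xb_t$ outside a countable set of times, and Eq.~\eqref{eq:collapse} follows by dominated convergence. \qed

\end{document}
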